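\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Finite Morse index and infinitely many ends]{Finite Morse index does not imply finitely many ends for a phase separation system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive entire solutions of the planar system $\Delta u=uv^2$, $\Delta v=vu^2$, which describes the interface between two strongly repelling condensates. For the Allen--Cahn equation a solution of finite Morse index has finitely many ends, and the index bounds their number. We show that both statements fail for this system. For every $d$, finite or infinite, there is a solution of Morse index at most one whose interface $\{u=v\}$ consists of $d$ disjoint unbounded curves. We also prove that every solution of polynomial growth has finite Morse index.
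\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

When the repulsion between two Bose--Einstein condensates tends to infinity, their wave functions segregate \cite{nttv}. Magnifying the layer between them leads to the system
\begin{equation}\label{S}
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0\quad\hbox{in}\ \R^2,
\end{equation}
see \cite{blwz}. It has a one dimensional solution of linear growth, which is unique up to the invariances of the problem \cite{blwz,btww}. One dimensional symmetry is known for stable solutions of linear growth \cite{btww}, for monotone solutions of polynomial growth \cite{fa}, and for all solutions of linear growth \cite{w1,w2}. On the other hand, Berestycki, Terracini, Wang and Wei \cite{btww} found solutions with $u-v$ asymptotic to $\re z^d$ for every $d$. Soave and Zilio \cite{sz1} found periodic solutions of exponential growth.

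This theory has been developed in parallel with that of the Allen--Cahn equation, the set $\{u=v\}$ taking the place of the nodal set. There the Morse index controls the geometry at infinity, as it does for minimal surfaces \cite{fc}. Wang and Wei \cite{ww} proved the conjecture that planar solutions of finite index have finitely many ends. Conversely, solutions with $2d$ ends have finite index \cite{klp}, and this index is at least $d-1$ \cite{ma}. The three dimensional version of the conjecture was proved recently in \cite{lwww}; see also \cite{fs}.

The corresponding question for \eqref{S} is: {\em must a solution of finite Morse index have finitely many ends, and does the index bound their number?} We do not know of a place where it has been posed explicitly for this system, nor of any upper bound for the index of a solution which is not one dimensional. We answer both parts in the negative.

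\subsection{Statement of the results}

The second variation of the energy of \eqref{S} in the direction $(\xi_1,-\xi_2)$ is
\[
Q(\xi)=\int_{\R^2}|\nabla\xi_1|^2+|\nabla\xi_2|^2+v^2\xi_1^2+u^2\xi_2^2-4uv\,\xi_1\xi_2 .
\]

\begin{definition}
The Morse index of a solution is the supremum of the dimensions of the subspaces of $C_c^\infty(\R^2;\R^2)$ on which $Q$ is negative definite. Its interface is the set $\{u=v\}$. We call the interface regular if $\nabla(u-v)\neq0$ on it.
\end{definition}

A noncompact component of a regular interface is a properly embedded line, and so it has two ends. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\in\{1,2,\dots\}\cup\{\infty\}$ the system \eqref{S} has a solution of Morse index at most one whose interface is regular and has exactly $d$ connected components, none of them compact.
\end{theorem}

The same estimates give a positive result.

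\begin{theorem}\label{thm:poly}
Every solution of \eqref{S} of polynomial growth has finite Morse index. Outside a large disc its interface consists of finitely many disjoint smooth arcs.
\end{theorem}

\begin{remark}
The solutions in Theorem \ref{thm:main} satisfy
\[
u-v\approx\re\prod_{k\le d}\Big(1+\frac z{a_k}\Big),
\]
where $a_k>0$ is any sufficiently rapidly increasing sequence of powers of $2$. For $d=\infty$ they grow faster than every polynomial, as Theorem \ref{thm:poly} requires. The growth can be made slower than any prescribed superpolynomial rate.
\end{remark}

\begin{remark}
We prove only the upper bound for the index. We expect it to equal one when $d\ge2$, but this is not needed for the question above.
\end{remark}

Let us explain the method. At large amplitude a solution has an outer part, where $u-v$ is almost harmonic, and a thin inner layer, where it is almost one dimensional. We show that the layer contributes to $Q$ only an error, which is a negative power of the amplitude. Up to this error $Q$ controls the oscillation of a single scalar function across all the interfaces. If the amplitude grows quickly the errors are summable over dyadic annuli, however many interfaces there are. One linear condition then removes the constants, on which the oscillation vanishes.

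Two ingredients build on earlier ideas. The first is harmonic approximation, which Wang \cite{w1,w2,w3} developed for minimizers and for flat interfaces. We need it with a power rate for arbitrary solutions, and we obtain this from the Hopf differential. The second is the classical substitution of a positive Jacobi field in the second variation, used for this system in \cite{blwz}. We apply it locally and keep track of the terms produced by the cutoff.

Section \ref{sec:est} contains the local estimates, and the solutions are constructed in Section \ref{sec:con}. Both theorems are proved in Section \ref{sec:proof}. Two proofs are postponed to Sections \ref{sec:lemma} and \ref{sec:harm}.

Throughout, $w=u-v$ and $H^\pm=\max(\pm H,0)$. We identify $\R^2$ with $\mathbb C$, and $N(r)$ is the maximum of $\max(u,v)$ on the closed disc $\overline B_r$. The positive constants $c,C$ may change from line to line.

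\section{The outer and the inner estimates}\label{sec:est}

\subsection{Preliminaries}

For $\beta>0$ we consider
\begin{equation}\label{Sb}
\Delta u=\beta uv^2,\qquad \Delta v=\beta vu^2,\qquad u,v\ge0,
\end{equation}
and we set $\eps=\beta^{-1/4}$. If $(u,v)$ solves \eqref{Sb}, then $N^{-1}(u,v)(x_0+r\,\cdot)$ solves it with $\beta N^2r^2$ in place of $\beta$. We use three known results.
\begin{itemize}
\item[(A)] Uniformly bounded solutions of \eqref{Sb} are locally Lipschitz, uniformly in $\beta$ \cite{sz2}.
\item[(B)] If moreover $\beta\to\infty$, a subsequence converges locally uniformly and in $H^1_{loc}$ to $(H^+,H^-)$ with $H$ harmonic \cite{nttv,sttz,tt,dwz}.
\item[(C)] A solution of \eqref{S} with $u+v\le C(1+|x|)$ depends on one Euclidean variable only \cite{w2}.
\end{itemize}
The following consequences of (A) are standard.

\begin{lemma}\label{lem:basic}
Let $(u,v)$ solve \eqref{Sb} in $B_2$ with $\beta\ge1$ and $M:=\max(u,v)\le\mu$. Then in $B_{7/4}$, with constants depending on $\mu$,
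\begin{equation}\label{pt}
|\nabla u|+|\nabla v|\le C,\qquad \min(u,v)\le CMe^{-cM^2/\eps^2}\le C\eps,\qquad uv\le C\eps^2,
\end{equation}
\begin{equation}\label{int}
\int|\Delta w|\le C,\quad \int_{\{u\ge v\}}|\nabla v|^2+\int_{\{v\ge u\}}|\nabla u|^2\le C\eps,\quad \int\beta u^2v^2+|w\Delta w|\le C\eps^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We work in a slightly larger disc. Suppose that $M=u(x)$. By (A) we have $u\ge M/2$ and $v\le2M$ in $B_{cM}(x)$. There $\Delta v\ge\beta M^2v/4$, and comparison with a radial solution gives \eqref{pt}.

Testing the equations with a cutoff function $\varphi$ gives $\int\beta uv(u+v)\le C$, which bounds $\int|\Delta w|$. Testing them with $\varphi(C\eps-u)^+$ and $\varphi(C\eps-v)^+$ gives the second bound in \eqref{int}. Finally $\beta u^2v^2+|w\Delta w|\le2M\beta uv(u+v)$. This has integral $O(\eps^{1/2})$ on $\{M\le\eps^{1/2}\}$ and is exponentially small elsewhere.
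\end{proof}

\subsection{Harmonic approximation}

The next result is proved in Section \ref{sec:harm}.

\begin{proposition}\label{prop:harm}
There are absolute constants $\gamma\in(0,1)$ and $C$ with the following property. If $(u,v)$ solves \eqref{Sb} in $B_{2r}$ and $u,v\le N$, then there is a harmonic function $H\in C(\overline B_r)$ such that
\[
|u-H^+|+|v-H^-|\le CN\big(\eps/\sqrt{Nr}\big)^{\gamma}\quad\hbox{in}\ \overline B_r .
\]
\end{proposition}

It gives the following form of the blow-down theorem of \cite{btww}.

\begin{lemma}\label{lem:growth}
If a solution of \eqref{S} has polynomial growth, then there are an integer $d\ge1$ and $b\in\mathbb C\setminus\{0\}$ such that $G=\re(bz^d)$ satisfies
\[
|u-G^+|+|v-G^-|=o(|z|^d)\quad\hbox{as}\ |z|\to\infty .
\]
\end{lemma}

\begin{proof}
Let $d$ be the infimum of the $K$ for which $N(r)=O(r^K)$. Choose $K>d$ close to $d$, and a noninteger $K'$ with $K(1-\gamma/2)-\gamma/2\le K'<d$. Proposition \ref{prop:harm} gives approximations $H_j=\re\sum_nb_{j,n}z^n$ in $B_{2^j}$ with error $O(2^{jK'})$. Hence
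\[
|b_{j+1,n}-b_{j,n}|\le C2^{j(K'-n)}.
\]
For $n<K'$ this gives $|b_{j,n}|\le C2^{j(K'-n)}$. For $n>K'$ the coefficients converge at this rate to limits $b_n$, and $b_n=0$ if $n>K$. Thus the polynomial $P=\re\sum_{n>K'}b_nz^n$ satisfies $|u-P^+|+|v-P^-|\le Cr^{K'}$ in $B_r$ for $r\ge1$.

If $d=0$, then $u$ and $v$ are bounded subharmonic functions in the plane. They are therefore constant, which is impossible. So $d>0$, and by its definition $d$ is the degree of $P$.
\end{proof}

\subsection{The inner layer}

In this subsection we fix $\mu\ge1$ and assume that $(u,v)$ solves \eqref{Sb} in $B_2$, that $H$ is harmonic there, and that
\begin{equation}\label{flat}
u,v\le\mu,\qquad \partial_1H\ge1/\mu,\qquad |w-H|\le\mu\eps^\gamma\quad\hbox{in}\ B_2 .
\end{equation}
Constants may depend on $\mu$. The functions $\phi_1=\partial_1u$ and $\phi_2=-\partial_1v$ solve
\begin{equation}\label{jac}
\Delta\phi_1=\beta v^2\phi_1-2\beta uv\phi_2,\qquad \Delta\phi_2=\beta u^2\phi_2-2\beta uv\phi_1 .
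\end{equation}
For $T\ge1$ we put $\Omega_\pm=\{\pm w>T\eps\}$ and $\Omega_0=\{|w|\le T\eps\}$. The next lemma is close to the main result of \cite{w3}. We include the proof because we need bounds on each component.

\begin{lemma}\label{lem:inner}
There is $T\ge1$ such that the following hold in $B_1$ for all small $\eps$.
\begin{itemize}
\item[(i)] In $\Omega_0$ we have $\phi_1,\phi_2\ge c$ and $u,v\ge c\eps$.
\item[(ii)] In $\Omega_+$ we have $\phi_1\ge c$, $u\ge4v$ and $-\eps^3/2\le\phi_2\le C\eps^{-2}uv$.
\end{itemize}
The statement symmetric to (ii) holds in $\Omega_-$. In particular $\partial_1w\ge c$ in $B_1$.
\end{lemma}

\begin{proof}
Let $x_0\in B_{3/2}$ and $\rho_*=\min\{1/8,\max(\eps,|w(x_0)|)\}$. For $\rho_*\le\rho\le1/8$ we have $u,v\le C\rho$ in $B_{2\rho}(x_0)$ by \eqref{pt}. Proposition \ref{prop:harm} gives harmonic functions $H_\rho$ in $B_\rho(x_0)$, where we may take $H_{1/8}=H$. Comparing them at successive dyadic scales we get
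\begin{equation}\label{camp}
|w-H_\rho|\le C\rho(\eps/\rho)^\gamma\ \hbox{in}\ B_\rho(x_0),\qquad |\nabla H_\rho(x_0)-\nabla H(x_0)|\le C(\eps/\rho)^\gamma .
\end{equation}

Suppose that $w(x_0)>T\eps$, and take $\rho=\rho_*$. In $B_{c\rho}(x_0)$ we have $w\ge\rho/2$. So by \eqref{pt} both $v/\rho$ and $\rho\Delta u$ are $O((\eps/\rho)^\gamma)$ there. The gradient estimate for $u-H_\rho$ gives $\phi_1(x_0)\ge1/\mu-CT^{-\gamma}$. We fix $T$ so that this is at least $1/(2\mu)$ and $u\ge4v$ in $\Omega_+$, and symmetrically in $\Omega_-$.

We prove (i), in $B_{3/2}$, by compactness. Let $\eps\to0$ and $x_0=x_0(\eps)\in\Omega_0$. Along a subsequence, $\eps^{-1}(u,v)(x_0+\eps\,\cdot)$ converges in $C^2_{loc}$ to an entire solution $(U,V)$ of \eqref{Sb} with $\beta=1$. It has linear growth and $\min(U,V)\le C$. By \eqref{camp}, the functions $R^{-1}(U-V)(R\,\cdot)$ converge in $B_1$, along a sequence $R\to\infty$, to a harmonic function $\ell$ with $\ell(0)=0$ and $\partial_1\ell(0)\ge1/\mu$. So $U-V$ changes sign, and $U,V>0$ by the strong maximum principle.

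By (C), $U$ and $V$ are functions of $t=x\cdot\nu$ for a unit vector $\nu$. Then $\ell$ is linear, and we may choose $\nu$ so that $\ell$ is a positive multiple of $t$. In particular $\nu_1>0$. Both $U$ and $V$ are strictly convex in $t$. Moreover $V$ is bounded along a sequence $t\to+\infty$, and $U$ along a sequence $t\to-\infty$. Hence $U'>0>V'$, and (i) follows.

It remains to estimate $\phi_2$ in $\Omega_+$. Let $y$ be its negative part in $\Omega_+$, extended by zero. By (i), $y$ vanishes near $\partial\Omega_+\cap B_{3/2}$. By \eqref{jac} it is a bounded subsolution of $\Delta y\ge\eps^{-2}y$ in $B_{3/2}$. Thus $y\le Ce^{-c/\eps}$ in $B_1$.

For the upper bound let $x\in\Omega_+\cap B_1$ and $r=\eps^2/u(x)\le\eps$. In $B_r(x)$ we have $r^2\beta u^2\le C$. The Harnack inequality and the gradient estimate for $\Delta v=\beta u^2v$ give $|\nabla v(x)|\le Cv(x)/r$, as required.
\end{proof}

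\subsection{The localized second variation}

For a solution of \eqref{Sb} we write
\[
q(\xi)=|\nabla\xi|^2+\beta\big(v^2\xi_1^2+u^2\xi_2^2-4uv\,\xi_1\xi_2\big).
\]
Let $\be=(1,0)$ where $w>0$ and $\be=(0,1)$ where $w\le0$. For a bounded open set $D$ we define
\[
\osc_D\xi=\min_{t\in\R}\int_D|\xi-t\be|^2 .
\]
The minimum is attained when $t$ is the mean of $\xi\cdot\be$ over $D$. The key estimate is the following lemma, proved in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:key}
Assume \eqref{flat}. Let $0\le\zeta\in C_c^\infty(B_1)$ with $\|\zeta\|_{C^2}\le\mu$, and let $D$ be a disc, possibly empty, on which $\zeta\ge1/\mu$. If $\eps\le\eps_0(\mu)$, then for all smooth $\xi$
\begin{equation}\label{key}
\int\zeta^4q(\xi)\ge C^{-1}\osc_D\xi-C\eps^{\gamma/4}\int_{\supp\zeta}|\xi|^2 .
\end{equation}
\end{lemma}

We call a point where $G=0$ and $\nabla G=0$ a critical zero of $G$.

\begin{proposition}\label{prop:loc}
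Let $0\le\zeta\in C_c^\infty(B_3)$, and let $D$ be a connected open set with $\zeta>0$ on $\overline D$. Let $\mathcal K\subset C(\overline B_4)$ be a compact set of harmonic functions without critical zeros in $\supp\zeta$. Then there are $\theta,C>0$ with the following property. Suppose that $(u,v)$ solves \eqref{Sb} in $B_4$, that $\eps\le\theta$, and that
\[
|u-G^+|+|v-G^-|\le\theta\quad\hbox{in}\ B_4\quad\hbox{for some}\ G\in\mathcal K .
\]
Then \eqref{key} holds. Moreover, at the points of $\supp\zeta$ where $|G|\le\theta$,
\begin{equation}\label{trans}
\nabla w\cdot\nabla G\ge C^{-1},\qquad C^{-1}\le|\nabla G|^2\le C .
\end{equation}
\end{proposition}

\begin{proof}
By compactness there are $\rho\in(0,1/8)$ and $c>0$ such that, for every $G\in\mathcal K$ and $x\in\supp\zeta$, one of the following holds in $B_{8\rho}(x)$:
\[
|G|\ge c,\qquad\hbox{or}\qquad \partial_\nu G\ge c\ \hbox{ with }\ \nu=\nabla G(x)/|\nabla G(x)| .
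\]

In the second case we apply Proposition \ref{prop:harm} in $B_{8\rho}(x)$. If $\theta$ is small, the resulting function $H$ is $C^1$ close to $G$ in $B_{2\rho}(x)$. So \eqref{flat} holds after a rotation and a dilation, with $\mu$ depending only on $\mathcal K$ and $\zeta$. Lemma \ref{lem:inner} gives \eqref{trans}, and Lemma \ref{lem:key} applies to cutoff functions supported in $B_\rho(x)$.

In the first case, say $G\ge c$, the function $v$ is exponentially small in $B_\rho(x)$ by \eqref{pt}, and
\[
q(\xi)\ge|\nabla\xi|^2+\tfrac12\beta u^2\xi_2^2-8\beta v^2\xi_1^2 .
\]
So the conclusion of Lemma \ref{lem:key} follows from the Poincar\'e inequality.

Choose finitely many $0\le\chi_i\in C_c^\infty(B_\rho(x_i))$ with $x_i\in\supp\zeta$ and $\sum\chi_i^4=1$ on $\supp\zeta$. Cover $\overline D$ by finitely many discs $D'$ which meet $D$, each compactly contained in one of the sets $\{\zeta\chi_i>0\}$. We apply the local inequality to each $\zeta\chi_i$, average over the discs which belong to it, and add. This gives \eqref{key} with $\sum\osc_{D'}\xi$ in place of $\osc_D\xi$. The optimal constants $t$ of two overlapping discs differ by at most $C(\osc_{D'}\xi+\osc_{D''}\xi)^{1/2}$. Since $D$ is connected, $\osc_D\xi\le C\sum\osc_{D'}\xi$.
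\end{proof}

\section{The construction of the solutions}\label{sec:con}

\subsection{The model function}

Let $a_1<a_2<\cdots$ be powers of $2$ such that
\[
a_1\ge L_1,\qquad a_k\ge L_ka_{k-1}\quad(k\ge2).
\]
The numbers $L_k\ge2$ will be chosen large and independent of $d$. Given $d$, we replace $a_k$ by $\infty$ for $k>d$ and set
\[
F(z)=\prod_k\Big(1+\frac z{a_k}\Big),\qquad h=\re F,\qquad m(r)=\prod_k\max\Big(1,\frac r{a_k}\Big).
\]
We write $k(r)=\#\{k:a_k\le r\}$, $r_0=a_1/2$ and $r_j=2^jr_0$. With an absolute constant $C_0$ we have
\begin{equation}\label{m}
\max_{B_r}|F|\le C_0m(r),\qquad m(2r)\le2^{k(2r)}m(r),\qquad k(2r)\le k(r)+1 .
\end{equation}

For $k\ge0$ let $\mathcal K_k$ be the set of real parts of the functions
\[
g(z)=\prod_{i\le k}(s_i+z)\prod_{i>k}(1+t_iz),
\]
where $s_i,t_i\in[0,1]$, $s_{i-1}\le s_i/2$, $t_{i+1}\le t_i/2$ and, if $k\ge1$, $s_kt_{k+1}\le1/2$. This set is compact in $C(\overline B_4)$ and does not depend on the $a_i$. Taking $s_i=a_i/r$ and $t_i=r/a_i$ we see that
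\begin{equation}\label{inK}
h(r\,\cdot)/m(r)\in\mathcal K_{k(r)}\quad\hbox{for all}\ r>0 .
\end{equation}

\begin{lemma}\label{lem:model}
The elements of $\mathcal K_k$ have no critical zeros in $\mathbb C\setminus\{0\}$, and those of $\mathcal K_0$ have none at all. The set $\{h=0\}$ is a regular curve with exactly $d$ components, none of them compact.
\end{lemma}

\begin{proof}
The zeros $z_i$ of $g$ are real, and the nonzero ones are simple. If $g$ is not constant, then $g'/g=\sum(z-z_i)^{-1}$ does not vanish off the real axis. On the axis $g$ is real. So a critical zero of $\re g$ is a multiple zero of $g$. This proves the first statement, and the regularity of $\{h=0\}$.

By the maximum principle no component of $\{h=0\}$ is compact. The component through $-a_k$ crosses the real axis transversally, and complex conjugation acts on it as a nontrivial involution of a line. It therefore contains no other real point. Hence there are at least $d$ components. If $d<\infty$ the curve has $2d$ ends, so there are exactly $d$.
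\end{proof}

The rest of this section is devoted to the following result.

\begin{proposition}\label{prop:exist}
Let $\theta_k\in(0,1/4)$, $k\ge0$, be given. If all the $L_k$ are large enough, then for every $d\le\infty$ there is a solution of \eqref{S} such that
\begin{equation}\label{close}
|u-h^+|+|v-h^-|\le\theta_{k(r_j)}\,m(r_j)\quad\hbox{in}\ B_{4r_j},\quad\hbox{for all}\ j\ge0 .
\end{equation}
\end{proposition}

\subsection{Solutions with prescribed low modes}

Let $d<\infty$, and let $E$ be the space of harmonic polynomials of degree at most $d$. Put $\rho_0=r_0$ and $\rho_n=a_n$ for $n\ge1$. For a continuous function $f$, let $\Pi_nf$ be the homogeneous part of degree $n$ of the harmonic extension of $f|_{\partial B_{\rho_n}}$. Then $\Pi=\sum_{n=0}^d\Pi_n$ is a projection onto $E$.

\begin{lemma}\label{lem:modes}
There is a solution of \eqref{S} with $\Pi w=h$ and $N(r)=O(r^d)$.
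\end{lemma}

\begin{proof}
{\em Step 1: boundary values pass to the limit.} Let $(u,v)$ solve \eqref{Sb} in $B_1$ with boundary values $(g^+,g^-)$, where $g\in E$. Each component is the harmonic extension of a Lipschitz function plus a function in $C^1(\overline B_1)$. So its gradient has a trace in $L^2(\partial B_1)$. Since $uv=0$ on $\partial B_1$, the Pohozaev identity reads
\[
\int_{\partial B_1}u_r^2+v_r^2=\int_{\partial B_1}g_\vartheta^2-2\int_{B_1}\beta u^2v^2,
\]
where $\vartheta$ is the polar angle. Also $\int_{B_1}|\nabla u|^2+|\nabla v|^2\le\int_{\partial B_1}uu_r+vv_r$. Thus the $H^1$ norm of $(u,v)$ is bounded in terms of $g$ only. By (B), if $\beta\to\infty$ and $g\to\hat g$ in $E$, then $w\to\hat g$ locally uniformly in $B_1$. The same holds in discs whose radii converge to a positive limit.

{\em Step 2: solutions in large discs.} Fix $R>a_d$. For $(u,v,g)\in C(\overline B_R)^2\times E$, let $\tilde u$ and $\tilde v$ solve $\Delta\tilde u=v^2\tilde u$ and $\Delta\tilde v=u^2\tilde v$ with boundary values $g^+$ and $g^-$. The maps
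\[
T_t(u,v,g)=\big(\tilde u,\ \tilde v,\ h+t(g-\Pi(u-v))\big),\qquad t\in[0,1],
\]
form a compact homotopy. A fixed point solves \eqref{Sb} with $\beta=1$ and satisfies
\[
0\le u,v\le\max_{\partial B_R}|g|,\qquad (1-t)g+t\Pi w=h .
\]
The fixed points are bounded. Otherwise we divide by $\|g\|\to\infty$. Step 1 then shows that a limit $\hat g$ of $g/\|g\|$ satisfies $(1-t)\hat g+t\hat g=0$, which is absurd.

The homotopy $(\lambda\tilde u,\lambda\tilde v,h)$, $\lambda\in[0,1]$, joins $T_0$ to a constant map, and its fixed points are bounded too. By Leray--Schauder degree theory $T_1$ has a fixed point. It satisfies $\Pi w=h$.

{\em Step 3: the limit $R\to\infty$.} We claim that $\max_{r_0\le r\le R}N(r)r^{-d-1/2}$ stays bounded as $R\to\infty$. Suppose that it diverges along a sequence, and let it be attained at $r=s$. The pairs $N(s)^{-1}(u,v)(s\,\cdot)$ solve \eqref{Sb} with $\beta\to\infty$. They are bounded by $r^{d+1/2}$ in $B_r$ for $r_0/s\le r\le R/s$. By (B) a subsequence converges to $(H^+,H^-)$ with $H$ harmonic.

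If $R/s\to\infty$, then $H\in E$ by Liouville's theorem, and $\max_{B_1}|H|=1$. If $R/s$ is bounded, then by Step 1 $H$ is the limit of the rescaled boundary data, whose maximum modulus is at least one. In both cases $H\in E\setminus\{0\}$. However, if $s\to\infty$ then $|H|\le|x|^{d+1/2}$ near the origin, and so $H=0$. If $s$ is bounded, the condition $\Pi w=h$ gives $H=0$. This proves the claim.

A subsequence of our solutions therefore converges to an entire nonnegative solution with $\Pi w=h$ and $N(r)=O(r^{d+1/2})$. If one component vanished identically, the other would be constant, contrary to $\Pi w=h$. So both are positive. Lemma \ref{lem:growth} now gives $N(r)=O(r^d)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}

Let first $d<\infty$, and take the solution of Lemma \ref{lem:modes}. The number
\[
X=\max\Big\{1,\ \sup_jN(r_j)/m(r_j)\Big\}
\]
is finite. All the constants below are absolute.

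Proposition \ref{prop:harm} gives approximations $H_j$ in $B_{r_j}$ with errors
\[
\delta_j\le CXm(r_{j+1})r_j^{-\gamma/2}.
\]
We require $4^k\le a_k^{\gamma/4}$. Then \eqref{m} yields $\delta_j+\delta_{j+1}\le CXm(r_j)r_j^{-\gamma/4}$. Write $H_j-h=\re\sum_nb_{j,n}z^n$ with $b_{j,0}$ real. We have
\[
|b_{j+1,n}-b_{j,n}|\le CXm(r_j)r_j^{-n-\gamma/4}.
\]
If $n\le d$ and $r_j=\rho_n$, the same bound holds for $|b_{j,n}|$ itself, because $\Pi w=h$. If $n>d$, then $\rho_n=\infty$ and $b_{j,n}\to0$ as $j\to\infty$. In both cases
\begin{equation}\label{coef}
|b_{j,n}|\le CX\sum_im(r_i)r_i^{-n}\,r_i^{-\gamma/4},
\end{equation}
where the sum runs over the $r_i$ between $r_j$ and $\rho_n$, endpoints included.

The function $m(r)r^{-n}$ is nonincreasing for $r\le\rho_n$ and nondecreasing for $r\ge\rho_n$. So $m(r_i)r_i^{-n}\le m(r_j)r_j^{-n}$ for every term of \eqref{coef}. Let $k=k(r_j)$. If $k\ge2$ and $r_i<a_{k-1}$, then $\rho_n\le r_i$ and hence $n\le k-2$. In this case we have the better bound
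\[
m(r_i)r_i^{-n}\le m(a_{k-1})a_{k-1}^{-n}\le\frac{a_{k-1}}{a_k}\,m(r_j)r_j^{-n}.
\]
Therefore $|b_{j,n}|r_j^n\le CX\sigma_km(r_j)$ for all $n$, where
\[
\sigma_0=\sigma_1=a_1^{-\gamma/4},\qquad \sigma_k=a_{k-1}^{-\gamma/4}+a_{k-1}/a_k\quad(k\ge2).
\]
Summing over $n$ we obtain
\begin{equation}\label{apriori}
|u-h^+|+|v-h^-|\le CX\sigma_{k(r_j)}\,m(r_j)\quad\hbox{in}\ B_{r_j/2}.
\end{equation}

By enlarging the $L_k$ we can make $(\sigma_k)$ smaller than any given positive sequence. Using \eqref{apriori} with $j+1$ in place of $j$, together with \eqref{m}, we find
\[
X\le C_0+CX\sup_k2^k\sigma_k\le C_0+X/2 .
\]
Hence $X\le2C_0$. Now \eqref{apriori} with $j+3$ in place of $j$ gives \eqref{close}, provided that $C8^k\sigma_k\le\min_{i\le k}\theta_i$ for all $k$.

None of these requirements depends on $d$. As $d\to\infty$, a subsequence of the solutions converges locally uniformly to a nonnegative solution which satisfies \eqref{close} with $d=\infty$. Since $h(r_j)\ge m(r_j)\to\infty$, its first component is not constant. So neither component vanishes identically, and both are positive. \qed

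\section{Proof of Theorems \ref{thm:main} and \ref{thm:poly}}\label{sec:proof}

\subsection{The dyadic decomposition}

Fix a smooth radial function $\zeta\ge0$ which is positive exactly for $1/2<|x|<2$ and satisfies $\sum_{j\in\mathbb Z}\zeta(2^{-j}x)^4=1$ for $x\ne0$. Let $\bar\zeta=1$ in $B_1$ and $\bar\zeta=\zeta$ elsewhere. Given $r_j=2^jr_0$, we set
\[
\zeta_0=\bar\zeta(\cdot/r_0),\quad D_0=B_{3r_0/2},\qquad \zeta_j=\zeta(\cdot/r_j),\quad D_j=\{\tfrac23r_j<|x|<\tfrac32r_j\}\quad(j\ge1).
\]
Then $\sum_{j\ge0}\zeta_j^4=1$ and $\supp\zeta_j\subset D_{j-1}\cup D_j\cup D_{j+1}$, where $D_{-1}=\emptyset$.

For $\xi\in C_c^\infty(\R^2;\R^2)$ let $o_j=r_j^{-2}\osc_{D_j}\xi$, and let $c_j$ be the mean of $\xi\cdot\be$ over $D_j$. Consecutive sets $D_j$ overlap in a fixed proportion, so $|c_{j+1}-c_j|^2\le C(o_j+o_{j+1})$. It follows that if $c_l=0$, then
\begin{equation}\label{chain}
r_j^{-2}\int_{D_j}|\xi|^2\le C(j+1)\sum_{i=l}^jo_i\quad\hbox{for all}\ j\ge l .
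\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:model}, Proposition \ref{prop:loc} applies to $\mathcal K_0$ with the cutoff $\bar\zeta$ and $D=B_{3/2}$. For $k\ge1$ it applies to $\mathcal K_k$ with the cutoff $\zeta$ and $D=\{2/3<|x|<3/2\}$. Call the resulting constants $\theta_k$ and $C_k$. We may assume that $C_k\ge2$ is increasing and that $\theta_k<C_k^{-2}$. These constants do not depend on the $a_i$.

Take the solution given by Proposition \ref{prop:exist} for this sequence $\theta_k$. Enlarging the $L_k$, we also arrange that
\begin{equation}\label{large}
r_j^{-1/2}\le\theta_{k(r_j)},\qquad C_{k(r_j)+1}^2\le r_j^{\gamma/16}\quad\hbox{for all}\ j\ge0 .
\end{equation}
The pair $m(r_j)^{-1}(u,v)(r_j\,\cdot)$ solves \eqref{Sb} with $\eps=(r_jm(r_j))^{-1/2}\le r_j^{-1/2}$. By \eqref{inK}, \eqref{close} and \eqref{large} it satisfies the hypotheses of Proposition \ref{prop:loc}.

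{\em The Morse index.} The integral of $q$ is invariant under this rescaling. Adding the inequalities \eqref{key} we get
\begin{equation}\label{sum}
Q(\xi)\ge\mathcal O-\sum_{j\ge0}C_{k(r_j)}r_j^{-\gamma/8}\,r_j^{-2}\int_{\supp\zeta_j}|\xi|^2,\qquad \mathcal O:=\sum_{j\ge0}\frac{o_j}{C_{k(r_j)}} .
\end{equation}
Suppose that $\xi$ satisfies the single linear condition $c_0=0$. By \eqref{chain},
\[
r_j^{-2}\int_{\supp\zeta_j}|\xi|^2\le C(j+2)\,C_{k(r_j)+1}\,\mathcal O .
\]
Using \eqref{large} we conclude that
\[
Q(\xi)\ge\Big(1-C\sum_{j\ge0}(j+2)r_j^{-\gamma/16}\Big)\mathcal O\ge\big(1-Cr_0^{-\gamma/16}\big)\mathcal O
\]
with an absolute constant $C$. This is nonnegative if $L_1$ is large. So $Q\ge0$ on a hyperplane, and the Morse index is at most one.

{\em The interface.} Let $w_t=h+t(w-h)$ for $t\in[0,1]$. Suppose that $w_t(x)=0$. Choose $j$ with $x\in\supp\zeta_j$, and let $k=k(r_j)$. Then
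\[
|h(x)|\le|w(x)-h(x)|\le\theta_km(r_j),
\]
and \eqref{trans} gives $\nabla w_t\cdot\nabla h\ge C_k^{-1}m(r_j)^2r_j^{-2}$ at $x$. Thus zero is a regular value of every $w_t$. The vector field
\[
V_t=-\frac{(w-h)\nabla h}{\nabla w_t\cdot\nabla h}
\]
is smooth near $\{w_t=0\}$, and on this set
\[
|V_t(x)|\le\theta_kC_k^2r_j\le2\max(|x|,r_0).
\]
The quantity $w_t(x(t))$ is constant along the solutions of $\dot x=V_t(x)$. So a trajectory which starts on the zero set stays on it and exists for all $t\in[0,1]$. The flow is therefore a diffeomorphism from $\{h=0\}$ onto $\{w=0\}$. Lemma \ref{lem:model} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:poly}}

Let $G=\re(bz^d)$ be given by Lemma \ref{lem:growth}. For all large $r$, Proposition \ref{prop:loc} applies to $r^{-d}(u,v)(r\,\cdot)$ with $\mathcal K=\{G\}$ and the cutoff $\zeta$.

The zeros of $w$ on $\partial B_r$ lie within an angle $o(1)$ of the $2d$ nodal rays of $G$. On these rays $\nabla G$ is tangent to the circle. By \eqref{trans} and (A), the angular derivative of $w$ does not vanish near them. Hence outside a large disc the interface consists of $2d$ disjoint smooth arcs.

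Now take $r_0$ large and add the inequalities \eqref{key} for $j\ge1$. Their constants do not depend on $j$ or $r_0$. If $c_1=0$, we absorb the errors by \eqref{chain} as before, except for the part supported in $D_0$. Since $o_1=r_1^{-2}\int_{D_1}|\xi|^2$, this gives
\[
Q(\xi)\ge\int\zeta_0^4|\nabla\xi|^2-M\int\zeta_0^4|\xi|^2-M\int_{D_0}|\xi|^2+M^{-1}\int_{D_1}|\xi|^2,
\]
where $M$ depends on the solution and on $r_0$.

Choose $R\in(3r_0/2,2r_0)$ such that $\zeta_0^4\le M^{-2}$ outside $B_R$. Since $\supp\zeta_0\setminus B_R\subset D_1$, we obtain
\[
Q(\xi)\ge c\int_{B_R}|\nabla\xi|^2-2M\int_{B_R}|\xi|^2 .
\]
The right hand side is nonnegative when the components of $\xi$ are orthogonal to sufficiently many Neumann eigenfunctions of $B_R$. Thus $Q\ge0$ on a subspace of finite codimension. \qed

\section{Proof of Lemma \ref{lem:key}}\label{sec:lemma}

We work in $B_1$, and $\|\xi\|$ denotes the norm in $L^2(\supp\zeta)$.

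{\em Step 1: the substitution.} By Lemma \ref{lem:inner} the functions $\psi_i=\phi_i+\eps^3$ are positive. By \eqref{jac},
\[
-\Delta\psi_1+\beta v^2\psi_1-2\beta uv\psi_2=R_1:=\eps^3\beta v(v-2u),
\]
and the symmetric equation holds with $R_2:=\eps^3\beta u(u-2v)$. In $\Omega_+$ we have $R_2\ge\eps/2$. Elsewhere $R_2\ge-C\eps$ and $\psi_2\ge c$. Thus $R_2/\psi_2\ge-C\eps$ everywhere, and likewise $R_1/\psi_1\ge-C\eps$.

Let $p=\partial_1H$, which is harmonic and at least $1/\mu$. Put
\[
A_i=\psi_i/p,\qquad f_i=\xi_i/A_i,\qquad Y=2\zeta^4\nabla\log p-\nabla\zeta^4 .
\]
Then $|Y|\le C\zeta^3$ and $|\dv Y|\le C\zeta^2$. We have
\[
\Delta A_i=\frac{\Delta\psi_i}p-2\nabla\log p\cdot\nabla A_i,\qquad |\nabla\xi_i|^2=A_i^2|\nabla f_i|^2+\nabla A_i\cdot\nabla(A_if_i^2).
\]
Integrating by parts we obtain
\begin{multline*}
\int\zeta^4q(\xi)=\int\zeta^4\Big[\sum_iA_i^2|\nabla f_i|^2+2\beta uvA_1A_2(f_1-f_2)^2+\sum_i\frac{R_i}{\psi_i}\xi_i^2\Big]\\
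-\frac12\sum_i\int A_i^2\dv(f_i^2Y).
\end{multline*}
Let $J\ge0$ be the expression in brackets with $R_i$ replaced by $R_i^+$, and let $\mathcal E=\int\zeta^4J$. Then
\begin{equation}\label{gs}
\int\zeta^4q(\xi)\ge\mathcal E-C\eps\|\xi\|^2-\frac12\sum_i\int A_i^2\dv(f_i^2Y).
\end{equation}

{\em Step 2: reduction to one function.} Fix a smooth $\Theta\colon\R\to[0,1]$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Define
\[
f=\Theta\Big(\frac w{T\eps}\Big)f_1+\Big(1-\Theta\Big(\frac w{T\eps}\Big)\Big)f_2 .
\]
In $\Omega_0$ we have $A_1,A_2\ge c$ and $\beta uv\ge c\eps^{-2}$, so $|f_1-f_2|\le C\eps J^{1/2}$. In $\Omega_+$ we have $f=f_1$ and $A_1\ge c$, and symmetrically in $\Omega_-$. Hence
\begin{equation}\label{f}
|f|\le C|\xi|,\qquad |\nabla f|\le CJ^{1/2}.
\end{equation}

Next let
\[
\alpha=|A_1-\mathbf 1_{\Omega_+}|+|A_2-\mathbf 1_{\Omega_-}|+\mathbf 1_{\Omega_0}\le C .
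\]
Testing $\Delta(w-H)=\Delta w$ with $w-H$ times a cutoff, and using \eqref{int} and \eqref{flat}, we get $\int_{B_1}|\nabla(w-H)|^2\le C\eps^\gamma$. Also $|\Omega_0\cap B_1|\le C\eps^\gamma$, because $\partial_1H\ge1/\mu$. Together with the second bound in \eqref{int} this gives $\int_{B_1}\alpha^2\le C\eps^\gamma$. Since $\alpha$ is bounded,
\begin{equation}\label{alpha}
\|\alpha\|_{L^4(B_1)}\le C\eps^{\gamma/4}.
\end{equation}

We claim that $\omega:=|\xi-f\be|+\alpha|f|$ satisfies
\begin{equation}\label{omega}
\omega\le C|\xi|,\qquad \omega\le C\big(\alpha|f|+\eps J^{1/2}\big).
\end{equation}
The first bound follows from \eqref{f}. The second is clear in $\Omega_0$, where $\alpha\ge1$. In $\Omega_+$ we have $\xi-f\be=((A_1-1)f,\xi_2)$, so we only need to estimate $\xi_2$. There are two cases, and in both we use Lemma \ref{lem:inner} (ii).
\begin{itemize}
\item If $\eps^{-2}uv\ge\eps^3$, then $A_2\le C\eps^{-2}uv$. So $A_2^2(f_1-f_2)^2\le C\eps^2J$, and $|\xi_2|\le\alpha|f|+C\eps J^{1/2}$.
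\item If $\eps^{-2}uv<\eps^3$, then $\psi_2\le C\eps^3$. So $R_2/\psi_2\ge c\eps^{-2}$, and $|\xi_2|\le C\eps J^{1/2}$.
\end{itemize}
The argument in $\Omega_-$ is symmetric, and the claim is proved.

By \eqref{f} and the Sobolev inequality, $\|\zeta^2f\|_{L^4}\le C(\mathcal E^{1/2}+\|\xi\|)$. Therefore \eqref{alpha} and \eqref{omega} give
\begin{equation}\label{small}
\int\zeta^2|\xi|\,\omega\le C\|\xi\|\Big(\|\alpha\|_{L^4}\|\zeta^2f\|_{L^4}+\eps\mathcal E^{1/2}\Big)\le C\eps^{\gamma/4}\big(\mathcal E+\|\xi\|^2\big).
\end{equation}

{\em Step 3: conclusion.} Since $\int\dv(f^2Y)=0$, the last sum in \eqref{gs} is the integral of
\[
Z=\sum_iA_i^2\dv(f_i^2Y)-\dv(f^2Y).
\]
In $\Omega_+$ we have
\[
Z=(A_1^2-1)\dv(f^2Y)+2\xi_2A_2\nabla f_2\cdot Y+\xi_2^2\dv Y,
\]
and a symmetric formula holds in $\Omega_-$. In $\Omega_0$ we have $|f|+|f_1|+|f_2|\le C\omega$. So in all three regions
\[
|Z|\le C\omega\big(\zeta^3J^{1/2}+\zeta^2|\xi|\big)\le\tfrac12\zeta^4J+C\zeta^2|\xi|\,\omega .
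\]
From \eqref{gs} and \eqref{small} we deduce, for small $\eps$,
\[
\int\zeta^4q(\xi)\ge\tfrac12\mathcal E-C\eps^{\gamma/4}\|\xi\|^2 .
\]
Finally, the Poincar\'e inequality in $D$, together with \eqref{f}, \eqref{omega} and \eqref{small}, gives
\[
\osc_D\xi\le C\int_D|\nabla f|^2+2\int_D\omega^2\le C\mathcal E+C\eps^{\gamma/4}\|\xi\|^2 .
\]
The last two inequalities imply \eqref{key}. \qed

\section{Proof of Proposition \ref{prop:harm}}\label{sec:harm}

By scaling we may take $N=r=1$. We may assume that $\eps$ is small, since otherwise $H=0$ will do. As $u-w^+=v-w^-=\min(u,v)\le C\eps$, it suffices to approximate $w$. We put $\tau=\eps^{1/16}$ and $\rho=\tau^2$.

{\em Step 1: the Hopf differential.} The equations imply
\[
\partial_{\bar z}(u_z^2+v_z^2)=\tfrac14\partial_z(\beta u^2v^2).
\]
So in $B_{7/4}$ the function $u_z^2+v_z^2$ differs from a holomorphic function $\Phi$ by the Beurling transform of $\frac14\beta u^2v^2\mathbf 1_{B_{7/4}}$. This transform is an isometry of $L^2$. By Lemma \ref{lem:basic}, both $\beta u^2v^2$ and $u_zv_z$ are $O(\eps^{1/4})$ in $L^2(B_{7/4})$. Therefore
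\begin{equation}\label{hopf}
\|w_z^2-\Phi\|_{L^2(B_{7/4})}\le C\tau^4,\qquad |\Phi|+|\Phi'|\le C\ \hbox{in}\ B_{5/3}.
\end{equation}

{\em Step 2: the choice of the square root.} Let $U=\{z\in B_{3/2}:|\Phi(z)|>\tau\}$ and $z_0\in U$. We claim that one of the two holomorphic square roots $\Psi_{z_0}$ of $\Phi$ in $B_\rho(z_0)$ satisfies
\begin{equation}\label{root}
\frac1{|B_\rho|}\int_{B_\rho(z_0)}|w_z-\Psi_{z_0}|\le C\tau^{1/2}|\Phi(z_0)|^{1/2}.
\end{equation}

After a rotation we have $\Phi(z_0)=\lambda^2/4$ with $\lambda\ge2\tau^{1/2}$. The pair
\[
(\tilde u,\tilde v)=(\lambda\rho)^{-1}(u,v)(z_0+\rho\,\cdot)
\]
solves \eqref{Sb} in $B_4$ with a parameter at least $\beta\tau^9$, which tends to infinity. Let $\tilde w=\tilde u-\tilde v$. From \eqref{hopf} we get $\|4\tilde w_z^2-1\|_{L^2(B_4)}\le C\tau$. Let $\sigma=1$ where $\partial_1\tilde w\ge0$ and $\sigma=-1$ elsewhere. Since $|2\tilde w_z+\sigma|\ge1$, we find, using also \eqref{int},
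\begin{equation}\label{sig}
\|\nabla\tilde w-\sigma e_1\|_{L^2(B_4)}\le C\tau,\qquad \int_{B_4}|\tilde w\Delta\tilde w|\le C\tau^3 .
\end{equation}
Moreover $\nabla\tilde w$ is bounded in $L^4(B_4)$, so the oscillation of $\tilde w$ is bounded. By \eqref{pt}, $\min(\tilde u,\tilde v)\le C\tau$, and $\Delta\tilde w$ is exponentially small where $|\tilde w|\ge\tau$.

In $B_\rho(z_0)$ the square roots of $\Phi$ differ from $\pm\lambda/2$ by $O(\lambda\tau)$. So \eqref{root} follows if, for small $\eps$, the function $\sigma$ is constant in $B_1$ outside a set of measure $\tau^{1/2}$. Suppose that this fails along a sequence $\eps\to0$.

If $|\tilde w(0)|\to\infty$, then a subsequence of $\tilde w-\tilde w(0)$ converges in $C^1_{loc}$ to a harmonic function. By \eqref{sig} its gradient is $e_1$ or $-e_1$. So $\sigma$ is eventually constant in $B_1$, a contradiction.

Otherwise $\tilde u$ and $\tilde v$ are bounded along a subsequence. By (B) and \eqref{sig} we may assume, after exchanging $u$ and $v$ if necessary, that $\tilde w\to x_1-c_0$ for a constant $c_0$. The convergence is in $C^1_{loc}$ away from the line $x_1=c_0$. Choose $0\le\varphi\in C_c^\infty(B_3)$ such that $\varphi=1$ in $B_1$ and $\partial_1\varphi=0$ near this line. Eventually $\sigma=1$ on $\supp\partial_1\varphi$. By \eqref{sig},
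\begin{align*}
O(\tau^3)&=\int\varphi|\nabla\tilde w|^2+\tilde w\nabla\tilde w\cdot\nabla\varphi
=\int\varphi+\int\tilde w\,\partial_1\varphi+O(\tau)\\
&=\int\varphi(1-\partial_1\tilde w)+O(\tau)=\int\varphi(1-\sigma)+O(\tau).
\end{align*}
Hence $\{\sigma=-1\}\cap B_1$ has measure $O(\tau)$, which is again a contradiction. This proves \eqref{root}.

{\em Step 3: conclusion.} If $z_0,z_1\in U$ and $|z_0-z_1|<\rho/2$, then \eqref{root} forces $\Psi_{z_0}=\Psi_{z_1}$ on their common domain. So these branches define a holomorphic square root $\Psi$ of $\Phi$ in $U$. A covering with bounded overlap gives $\|w_z-\Psi\|_{L^1(U)}\le C\tau^{1/2}$.

Let $\eta$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,3/2]$ and to $1$ on $[2,\infty)$. Put $\tilde\Psi=\eta(|\Phi|/\tau)\Psi$, extended by zero to $B_{3/2}$. On $\{|\Phi|\le2\tau\}$ we use $|w_z|\le|\Phi|^{1/2}+|w_z^2-\Phi|^{1/2}$. We obtain
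\[
\|w_z-\tilde\Psi\|_{L^1(B_{3/2})}\le C\tau^{1/2},\qquad |\partial_{\bar z}\tilde\Psi|\le C\tau^{-1/2}|\Phi'|\,\mathbf 1_{\{|\Phi|\le2\tau\}} .
\]
Testing the identity
\[
\Delta\log(\tau^2+|\Phi|^2)=\frac{4\tau^2|\Phi'|^2}{(\tau^2+|\Phi|^2)^2}
\]
with a cutoff function gives $\int_{B_{3/2}\cap\{|\Phi|\le2\tau\}}|\Phi'|^2\le C\tau^2|\log\tau|$. Thus $\|\partial_{\bar z}\tilde\Psi\|_{L^1(B_{3/2})}\le C\tau^{1/3}$.

Let $w_s$ be the mollification of $w$ at the scale $s=\tau^{1/12}$. Since
\[
\Delta w=4\partial_{\bar z}(w_z-\tilde\Psi)+4\partial_{\bar z}\tilde\Psi,
\]
we have $|\Delta w_s|\le C\tau^{1/3}s^{-3}=Cs$ in $B_1$. Also $|w-w_s|\le Cs$ by \eqref{pt}. The harmonic function $H$ which agrees with $w_s$ on $\partial B_1$ therefore satisfies $|w-H|\le Cs$. This proves the proposition with $\gamma=1/192$. \qed

\begin{thebibliography}{99}

\bibitem{blwz} H. Berestycki, T.-C. Lin, J. Wei, C. Zhao, \emph{On phase-separation models: asymptotics and qualitative properties}, Arch. Ration. Mech. Anal. 208 (2013), 163--200.

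\bibitem{btww} H. Berestycki, S. Terracini, K. Wang, J. Wei, \emph{On entire solutions of an elliptic system modeling phase separations}, Adv. Math. 243 (2013), 102--126.

\bibitem{dwz} E. N. Dancer, K. Wang, Z. Zhang, \emph{The limit equation for the Gross--Pitaevskii equations and S. Terracini's conjecture}, J. Funct. Anal. 262 (2012), 1087--1131.

\bibitem{fa} A. Farina, \emph{Some symmetry results for entire solutions of an elliptic system arising in phase separation}, Discrete Contin. Dyn. Syst. 34 (2014), 2505--2511.

\bibitem{fc} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. 82 (1985), 121--132.

\bibitem{fs} E. Florit-Simon, \emph{Phase transitions with bounded index: parallels to De Giorgi's conjecture}, arXiv:2602.03136.

\bibitem{klp} M. Kowalczyk, Y. Liu, F. Pacard, \emph{The space of 4-ended solutions to the Allen--Cahn equation in the plane}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 761--781.

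\bibitem{lwww} Y. Liu, K. Wang, J. Wei, K. Wu, \emph{Finite Morse index solutions of the Allen--Cahn equation in $\R^3$}, arXiv:2609.15688.

\bibitem{ma} C. Mantoulidis, \emph{Allen--Cahn min-max on surfaces}, J. Differential Geom. 117 (2021), 93--135.

\bibitem{nttv} B. Noris, H. Tavares, S. Terracini, G. Verzini, \emph{Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition}, Comm. Pure Appl. Math. 63 (2010), 267--302.

\bibitem{sttz} N. Soave, H. Tavares, S. Terracini, A. Zilio, \emph{H\"older bounds and regularity of emerging free boundaries for strongly competing Schr\"odinger equations with nontrivial grouping}, Nonlinear Anal. 138 (2016), 388--427.

\bibitem{sz1} N. Soave, A. Zilio, \emph{Entire solutions with exponential growth for an elliptic system modelling phase separation}, Nonlinearity 27 (2014), 305--342.

\bibitem{sz2} N. Soave, A. Zilio, \emph{Uniform bounds for strongly competing systems: the optimal Lipschitz case}, Arch. Ration. Mech. Anal. 218 (2015), 647--697.

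\bibitem{tt} H. Tavares, S. Terracini, \emph{Regularity of the nodal set of segregated critical configurations under a weak reflection law}, Calc. Var. Partial Differential Equations 45 (2012), 273--317.

\bibitem{w1} K. Wang, \emph{On the De Giorgi type conjecture for an elliptic system modeling phase separation}, Comm. Partial Differential Equations 39 (2014), 696--739.

\bibitem{w2} K. Wang, \emph{Harmonic approximation and improvement of flatness in a singular perturbation problem}, Manuscripta Math. 146 (2015), 281--298.

\bibitem{w3} K. Wang, \emph{Uniform Lipschitz regularity of flat segregated interfaces in a singularly perturbed problem}, Calc. Var. Partial Differential Equations 56 (2017), Paper No. 135.

\bibitem{ww} K. Wang, J. Wei, \emph{Finite Morse index implies finite ends}, Comm. Pure Appl. Math. 72 (2019), 1044--1119.

\end{thebibliography}

\end{document}
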